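\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\T}{{\mathcal T}}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}

\title{Compatible $1$-factorizations for all large Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C70; Secondary 05B20, 05B10, 05D40}
\keywords{$1$-factorization, Hadamard matrix, Paley matrix, absorption, finite abelian group}

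\begin{document}

\begin{abstract}
Ball, Ortega--Moreno, and Prodromou introduced two ways in which a $1$-factorization of $K_n$ can be compatible with a Hadamard matrix of order $n$. They treated Walsh matrices, and Yip, Yoo, and Yu recently completed the case of Paley-type matrices over prime fields. We prove that every normalized Hadamard matrix of sufficiently large order admits compatible $1$-factorizations of both kinds, and that the number of each kind is $((1+o(1))n/(2e^2))^{\binom n2}$. The proof needs only balanced rows and nearly orthogonal columns. We also extend the opposite-sign theorem of Yip, Yoo, and Yu from quadratic residues to all pseudorandom balanced partitions of large abelian groups of odd order.
\end{abstract}

\maketitle

\section{Introduction}
Throughout the paper, logarithms are natural, implied constants are absolute, and $a=b\pm c$ means $|a-b|\le c$.

Let $n$ be even. A \emph{$1$-factorization} of the complete graph $K_n$ is a list $F_1,\dots,F_{n-1}$ of perfect matchings, called \emph{$1$-factors}, that together use each edge once. A \emph{Hadamard matrix} of order $n$ is an $n\times n$ matrix $H$ with entries $\pm1$ and $HH^T=nI$. We call it \emph{normalized} if its top row consists of ones. Each of the other $n-1$ rows then splits the columns into two halves, and one may ask for a $1$-factorization whose $k$-th factor respects the $k$-th split. More precisely, given an $(n-1)\times n$ matrix $M=(h_{kx})$ with entries $\pm1$, whose columns are indexed by the vertices of $K_n$, consider the restrictions
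\begin{itemize}
\item[(R1)] $h_{kx}h_{ky}=-1$ for every $k$ and every $\{x,y\}\in F_k$;
\item[(R2)] $h_{kx}h_{ky}=1$ for every $k$ and every $\{x,y\}\in F_k$.
\end{itemize}
For a normalized Hadamard matrix, $M$ is obtained by deleting the top row. These restrictions were introduced by Ball, Ortega--Moreno, and Prodromou \cite{BOP19}, and the question underlying their work is the following.

\begin{problem}\label{prob:had}
Does every normalized Hadamard matrix of order $n\ge4$ admit a $1$-factorization satisfying (R1), and one satisfying (R2)?
\end{problem}

Earlier results rely on the way particular matrices are constructed. Ball et al.\ \cite{BOP19} dealt with Walsh matrices and with certain Paley matrices. We also mention the earlier work of Kratochv\'il, Ne\v{s}et\v{r}il, and Rosenfeld \cite{KNR97} on ``matchable'' Hadamard matrices, and that of Du and Hwang \cite{DH88} on balanced starters in finite fields.

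The closest work to ours is that of Yip, Yoo, and Yu \cite{YYY26}. For an odd prime power $q$, let $M_q$ be the matrix with rows indexed by $\F_q$ and columns by $\F_q\cup\{c\}$, where $h_{kx}=1$ exactly when $x\in\F_q$ and $x-k$ is a square (possibly $0$). When $q\equiv3\pmod4$, this is Paley's Hadamard matrix without its top row. Yip et al.\ proved that, for every odd prime $p$, the matrix $M_p$ admits a $1$-factorization satisfying (R1), and also one satisfying (R2) if $p\equiv3\pmod 4$.

We answer Problem~\ref{prob:had} for all but finitely many Hadamard matrices, and we count the solutions.

\begin{theorem}\label{thm:had}
Problem~\ref{prob:had} has an affirmative answer for every sufficiently large order $n$. Moreover, for each of \textup{(R1)} and \textup{(R2)}, the number of $1$-factorizations satisfying it is
\[
\Big((1+o(1))\frac{n}{2e^2}\Big)^{\binom n2},
\]
uniformly over all normalized Hadamard matrices of order $n$.
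\end{theorem}

Exact orthogonality is not needed. Call an $(n-1)\times n$ matrix $M=(h_{kx})$ with entries $\pm1$ \emph{$\delta$-orthogonal} if each row has sum $0$ and
\begin{equation}\label{eq:orth}
\Big|\sum_k h_{kx}h_{ky}\Big|\le\delta n\qquad\text{for all }x\ne y.
\end{equation}
The sum in \eqref{eq:orth} is an odd integer, so necessarily $n\ge1/\delta$. Note also that (R2) pairs up the vertices within each half of a row, so it forces $4\mid n$. For small $\delta$ there is no other obstruction.

\begin{theorem}\label{thm:main}
Let $\alpha=10^{-5}$. There is an absolute constant $\delta_0>0$ such that every $\delta$-orthogonal $(n-1)\times n$ matrix with $\delta\le\delta_0$ admits a $1$-factorization satisfying \textup{(R1)}, and admits one satisfying \textup{(R2)} if and only if $4\mid n$. Whenever they exist, the number $\Phi$ of $1$-factorizations of the given kind satisfies
\[
\log\Phi=\binom n2\Big(\log\frac n2-2+O(\delta^{\alpha}\log n)\Big).
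\]
\end{theorem}

Theorem~\ref{thm:had} follows on taking $\delta=1/n$, since the order of a Hadamard matrix is divisible by $4$ once it exceeds $2$. The matrix $M_q$ is $\frac{3}{q+1}$-orthogonal, so the same count holds for it too, with $q\equiv3\pmod4$ in the case of (R2).

The factorizations in \cite{YYY26} consist of the translates of a single $1$-factor. In an abelian group, the \emph{length} of an edge $\{x,y\}$ is $\pm(x-y)$. The opposite-sign theorem \cite[Theorem~1.4]{YYY26} says that the non-squares of $\F_p$ can be matched into the squares by edges of distinct lengths. Afifurrahman et al.\ \cite[Open Problem~2]{A25} asked for an analogue for partitions of abelian groups of odd order, and this was left open in \cite{YYY26}. We show that in large groups the pair correlations of the squares are all that is needed. The unmatched vertex can even be prescribed.

\begin{theorem}\label{thm:group}
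There is an absolute constant $\delta_1>0$ with the following property. Let $G=A\sqcup B$ be an abelian group of odd order $n\geq 3$, with $|A|=|B|+1$ and
\[
|A\cap(A+d)|=\big(\tfrac14\pm\delta_1\big)n\qquad\text{for all }d\ne0.
\]
Then for every $z\in A$ there is a perfect matching between $A\setminus\{z\}$ and $B$ whose edges have pairwise distinct lengths.
\end{theorem}

For large $n$, the hypothesis holds when $B$ is the set of non-squares in a finite field, when $B$ is any difference set with parameters $(4t-1,2t-1,t-1)$, and for almost all partitions with $|A|=|B|+1$. Adding an edge $\{z,c\}$ and translating gives a $G$-invariant $1$-factorization satisfying (R1) for the associated matrix.

The constants $\delta_0$ and $\delta_1$ produced by our proofs are very small. Thus Problem~\ref{prob:had} remains open for finitely many orders, and we do not recover the results of \cite{YYY26} for small primes. Nor do we settle the problem of Afifurrahman et al.\ for arbitrary partitions.

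To prove Theorem~\ref{thm:main}, we view a $1$-factorization as a triangle decomposition of an auxiliary graph. Keevash's theorem on triangle decompositions of typical graphs \cite{K18} does not apply to it, because the graph is not typical and only about half of its triangles may be used. Moreover, three rows of a Hadamard matrix need not behave independently: in a Walsh matrix, one may be the product of the other two. We do, however, follow Keevash's method. The random algebraic template, its octahedra, the cutting of long closed walks into short ones, and the counting scheme all come from \cite{K18}. What we add is a signed cover of the auxiliary graph in which every remainder splits into directed closed walks, and an absorber for such walks in which no new vertex is constrained by more than one prescribed row or two prescribed columns. Its first layer resembles the transformers of \cite{BKLO16}. The proof of Theorem~\ref{thm:group} combines explicit switches with Montgomery's distributive absorption \cite{M19}.

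\smallskip
Section~\ref{sec:prelim} sets up the auxiliary graph, Section~\ref{sec:template} constructs the template, and Section~\ref{sec:count} finishes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:group} is proved in Section~\ref{sec:group}, which can be read independently.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:count}, fix a $\delta$-orthogonal matrix with row set $C$ and column set $V$, where $\delta$ is sufficiently small. Put $\sigma=-1$ for (R1). Put $\sigma=1$ for (R2), and in that case assume $4\mid n$.

\subsection{Admissible triangles and circuits}
Let $\Gamma$ be the graph on $V\sqcup C$ whose edges are all pairs inside $V$ and all pairs between $V$ and $C$. It has $3\binom n2$ edges. A triple is \emph{admissible} if it has the form $\{x,y,k\}$ with distinct $x,y\in V$, $k\in C$, and $h_{kx}h_{ky}=\sigma$. By reading this triangle as the statement $\{x,y\}\in F_k$, we see that $\Phi$ is the number of decompositions of $\Gamma$ into admissible triangles. By $\delta$-orthogonality,
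\begin{equation}\label{eq:deg}
\text{every edge of $\Gamma$ lies in $(\tfrac12\pm\delta)n$ admissible triangles.}
\end{equation}

Let $W_0$ and $W_1$ be disjoint copies of $V$, and let $W_2=C\times\{\pm1\}$. For $z=(k,s)\in W_2$, write $h_{zx}=sh_{kx}$. Define a directed graph $\vec\Gamma$ on $W_0\sqcup W_1\sqcup W_2$ as follows: for $x\in W_0$, $y\in W_1$, and $z\in W_2$,
\[
x\to y\ \text{ if }x\ne y\text{ in }V,\qquad y\to z\ \text{ if }h_{zy}=\sigma,\qquad z\to x\ \text{ if }h_{zx}=1.
\]
The natural projection to $V\sqcup C$ takes arcs to edges of $\Gamma$, and directed triangles to admissible triangles. A \emph{circuit} is a closed directed walk in $\vec\Gamma$ whose arcs project to distinct edges of $\Gamma$. It may repeat vertices, and its length is a multiple of $3$. When speaking of decompositions, we identify a circuit with its set of edges in $\Gamma$.

\begin{lemma}\label{lem:circuits}
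If $L$ is obtained from $\Gamma$ by deleting edge-disjoint admissible triangles, then $L$ decomposes into circuits.
\end{lemma}

\begin{proof}
Each $x\in V$ has equally many edges of $L$ going to $V$ and to $C$. Pair the former with the latter. At each $k\in C$, the edges of $L$ can be grouped into pairs $kx,ky$ with $h_{kx}h_{ky}=\sigma$. Indeed, if $\sigma=-1$, then $k$ has equally many neighbours of each sign; if $\sigma=1$, then it has an even number of each sign, since $4\mid n$.

Following these pairings splits $L$ into closed trails $x_1y_1k_1x_2y_2k_2\cdots$ with $x_i,y_i\in V$, $k_i\in C$, and $h_{k_iy_i}h_{k_ix_{i+1}}=\sigma$. Lift $x_i$ to $W_0$, $y_i$ to $W_1$, and $k_i$ to $(k_i,h_{k_ix_{i+1}})\in W_2$.
\end{proof}

\begin{lemma}\label{lem:mixing}
For all $f:W_2\to[0,1]$ and $g:V\to[0,1]$, we have $|\E_{z,x}\,h_{zx}f(z)g(x)|\le\sqrt{3\delta}$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and \eqref{eq:orth}, the square of the left-hand side is at most
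\[
\E_{k\in C}\big(\E_{x\in V}h_{kx}g(x)\big)^2\le\frac1n+\frac{\delta n}{n-1}\le3\delta.\qedhere
\]
\end{proof}

\subsection{Concentration inequalities}
The first inequality below is a standard consequence of Azuma's inequality (see \cite[Section~2]{K18}). The second is a form of Freedman's inequality \cite{F75}.

\begin{lemma}\label{lem:perm}
Let $X$ be a function of a uniformly random permutation of $N$ objects, and suppose that a transposition changes $X$ by at most $b$. Then $\Pr(|X-\E X|>a)\le2\exp(-\Omega(a^2/(Nb^2)))$.
\end{lemma}

\begin{lemma}\label{lem:freedman}
Let $X_0,\dots,X_t$ be a supermartingale whose increments have absolute value at most $b$. Suppose that the conditional second moments of the increments always sum to at most $v$. Then, for $a>0$,
\[
\Pr\big(\max_i X_i\ge X_0+a\big)\le\exp\Big(-\frac{a^2}{2v+4ab}\Big).
\]
\end{lemma}

\section{An absorbing template}\label{sec:template}

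Choose $N=2^r-1$ such that $\rho:=n/N$ lies in $[\delta^\alpha/3,\delta^\alpha]$. Since $\delta$ is small,
\begin{equation}\label{eq:param}
1/n\le\delta\le\rho^{90000}.
\end{equation}
Set $D:=(1-\rho/2)^2n/2$ and $\varepsilon:=\delta^{1/5}$. The aim of this section is the following proposition.

\begin{proposition}\label{prop:template}
There is a set $\T$ of $O(\rho n^2)$ edge-disjoint admissible triangles such that the graph $\Gamma_0$, obtained from $\Gamma$ by deleting their edges, has the following properties.
\begin{enumerate}
\item Every edge of $\Gamma_0$ lies in $(1\pm\varepsilon/2)D$ admissible triangles of $\Gamma_0$.
\item Let $\mathcal M$ be a set of edge-disjoint admissible triangles of $\Gamma_0$. If the edges of $\Gamma_0$ not covered by $\mathcal M$ form a graph of maximum degree at most $\rho^{300}n$, then $\mathcal M$ extends to a decomposition of $\Gamma$ into admissible triangles.
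\end{enumerate}
\end{proposition}

\subsection{A random labelling}
Enlarge $V\sqcup C$ to a set $P$ of $N$ \emph{points}, and let $\lambda:P\to\F_2^r\setminus\{0\}$ be a uniformly random bijection. For distinct $u,v\in P$, let $u*v$ be the point with label $\lambda(u)+\lambda(v)$, and put $u*u=u$. For each $u$, the map $v\mapsto u*v$ is a permutation of $P$. The \emph{template} is
\[
\T:=\big\{\text{admissible triangles }\{x,y,k\}:\ \lambda(x)+\lambda(y)+\lambda(k)=0\big\}.
\]
Its members are edge-disjoint, because two points of a member determine the third. The next lemma says that distinct products behave like independent random points.

\begin{lemma}\label{lem:equi}
Fix $O(1)$ points, called roots, and let $\mathbf w=(w_1,\dots,w_b)$ be variables, with $b=O(1)$. Let $\pi_1,\dots,\pi_s$ be distinct expressions, each of the form $w_i*w_j$ with $i<j$, or $w_i*v$ with $v$ a root. Let $f:P^{b+s}\to[0,1]$ be a function that does not depend on $\lambda$. Then, with probability $1-\exp(-\Omega(\sqrt N))$,
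\[
\E_{\mathbf w\in P^b}f\big(\mathbf w,\pi_1(\mathbf w),\dots,\pi_s(\mathbf w)\big)=\E_{\mathbf u\in P^{b+s}}f(\mathbf u)+O(\delta^{1/4}).
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $X$, and condition on the labels of the roots. Fix $\mathbf w$ whose entries are distinct and are not roots; this excludes a proportion $O(1/N)$ of all $\mathbf w$. The labels of the roots are distinct and nonzero. Hence $0$, these labels, the $\lambda(w_i)$, and the $s$ sums defining the $\pi_j$ are pairwise distinct affine functions of $(\lambda(w_1),\dots,\lambda(w_b))$. With probability $1-O(1/N)$ their values are distinct. Given such values, $(\pi_j(\mathbf w))_j$ is a uniformly random tuple of distinct points outside $\mathbf w$ and the roots. Therefore $\E X=\E_{\mathbf u}f(\mathbf u)+O(1/N)$.

For any fixed $\lambda$, each entry of $(\mathbf w,\pi_1(\mathbf w),\dots,\pi_s(\mathbf w))$ is uniform on $P$ when $\mathbf w$ is uniform. Exchanging the labels of two non-roots affects this tuple only if it contains one of them, so it changes $X$ by $O(1/N)$. Apply Lemma~\ref{lem:perm} with $a=N^{-1/4}\le\delta^{1/4}$.
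\end{proof}

\subsection{Links and absorbers}
We use two kinds of configurations. Each has prescribed \emph{roots} and some \emph{new vertices}. Some of the new vertices are \emph{free}, and each of the others has a \emph{rule} expressing it as a product. Whether an assignment of points to the new vertices is \emph{valid} will be defined without reference to $\lambda$ or the rules.

\smallskip
\emph{Links.} The roots are distinct $x,x'\in V$. There is one free vertex $k$, and there are two more new vertices with rules $y=k*x$ and $y'=k*x'$. An assignment is valid if the five points are distinct, $k\in C$, $h_{kx}=h_{kx'}$, and the triangles $xyk$ and $x'y'k$ are admissible. We call these two triangles the \emph{faces} of the link. With $z=(k,h_{kx})$, the six edges of the faces are traversed by the directed walks
\begin{equation}\label{eq:link}
x\to y\to z\to x'\qquad\text{and}\qquad x'\to y'\to z\to x,
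\end{equation}
where $x$ and $x'$ are regarded as elements of $W_0$.

\smallskip
\emph{Absorbers.} Let $v_0v_1\cdots v_{3\ell-1}$ be a circuit with $2\le\ell\le4$ and $v_i\in W_{i\bmod3}$, with indices taken modulo $3\ell$. The roots are the underlying points of the $v_i$. We build an abstract graph $J$ containing a cycle of length $3\ell$ that represents this circuit. Each vertex of $J$ has a \emph{type} modulo $3$, and $v_i$ has type $i$.

The free vertices are $u_0,\dots,u_{3\ell-1}$, where $u_i$ has type $i$, and a vertex $o$ of type $1$. With $0\le i<3\ell$ and $0\le j<\ell$, put
\begin{align*}
\mathcal N&:=\{u_iu_{i+1}v_{i+2}\}_i\cup\{u_{3j}\,o\,u_{3j+2}\}_j,\\
\mathcal P&:=\{u_iv_{i+1}v_{i+2}\}_i\cup\{u_{3j}u_{3j+1}u_{3j+2}\}_j\cup\{u_{3j+3}\,o\,u_{3j+2}\}_j.
\end{align*}
The triangles of $\mathcal N$ use each of the edges
\[
u_iu_{i+1},\quad u_iv_{i+1},\quad u_iv_{i+2},\quad u_{3j}u_{3j+2},\quad ou_{3j},\quad ou_{3j+2}
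\]
exactly once. The triangles of $\mathcal P$ use each of these edges, and each edge $v_iv_{i+1}$, exactly once.

For each $abc\in\mathcal N$, add three further new vertices $a',b',c'$, of the same types as $a,b,c$ respectively, with rules
\[
a'=b*c,\qquad b'=a*c,\qquad c'=a*b.
\]
Complete $abc$ to the octahedron with parts $\{a,a'\},\{b,b'\},\{c,c'\}$. This octahedron has the two triangle decompositions
\[
\{abc',\ ab'c,\ a'bc,\ a'b'c'\}\qquad\text{and}\qquad\{abc,\ ab'c',\ a'bc',\ a'b'c\}.
\]
The triangles in the first are the \emph{faces}. Let $J$ be the union of the cycle and these $4\ell$ octahedra, with each edge directed from type $i$ to type $i+1$. It has $15\ell+1\le61$ new vertices and $16\ell\le64$ faces, and it satisfies the following.
\begin{enumerate}
\item[(J1)] $J$ is the edge-disjoint union of the cycle and the faces. It also decomposes into triangles, namely those of $\mathcal P$ and the triangles $ab'c',a'bc',a'b'c$ for $abc\in\mathcal N$.
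\item[(J2)] A new vertex has at most two neighbours on the cycle. If it has two, then they are consecutive, so they have different types and different underlying points.
\end{enumerate}

An assignment is valid if the assigned points are distinct, are not roots, and can be lifted to $\vec\Gamma$, with type $i$ going to $W_i$, so that all edges of $J$ become arcs. By (J2), distinct edges of $J$ then give distinct edges of $\Gamma$. By (J1), the circuit and the faces together decompose into admissible triangles.

\begin{lemma}\label{lem:valid}
In any link or absorber, assign independent uniformly random points of $P$ to all new vertices. Then the assignment is valid with probability $\Omega(\rho^{61})$.
\end{lemma}

\begin{proof}
For a link there are at least $n/3$ choices for each of $k,y,y'$ in turn, which suffices.

Consider an absorber. With probability at least $(\rho/2)^{61}$, the new vertices of type $2$ land in $C$ and the others land in $V$. Condition on this, and give each new vertex of type $2$ a random sign. The new vertices are now independent and uniform in their classes $W_i$. The probability that a new point coincides with another new point or with a root is $O(1/n)$. So it suffices to show that, with probability $\Omega(1)$, all edges of $J$ with an end of type $2$ become arcs.

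The indicator of this event is a product of factors $(1+h_{zx})/2$ and $(1+\sigma h_{zy})/2$, one for each such edge. Consider a factor belonging to an edge between two new vertices. Once all other vertices are fixed, each remaining factor depends on at most one of its two ends. By Lemma~\ref{lem:mixing}, replacing this factor by $1/2$ changes the expectation by $O(\sqrt\delta)$. We do this for all such factors in turn.

The expectation that remains is a product over the new vertices, which we estimate using (J2). A new vertex of type $0$ or $1$ is constrained by at most one row, and so contributes at least $1/2$. A new vertex of type $2$ contributes at least $1/2$, unless it is adjacent to both ends of an arc $x\to y$ of the circuit. In that case its choices correspond to the admissible triangles on $xy$, and by \eqref{eq:deg} it contributes at least $1/5$. The lemma follows, as $\delta$ is small.
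\end{proof}

\subsection{Proof of Proposition~\ref{prop:template}}
We apply Lemma~\ref{lem:equi} in three ways. There are $n^{O(1)}$ applications in total, so we may fix a labelling $\lambda$ for which all of them succeed.

First, three independent random points form an admissible triangle with probability $O(\rho^3)$. Hence $|\T|=O((\rho^3+\delta^{1/4})N^2)=O(\rho n^2)$.

Second, for each edge $uv$ of $\Gamma$, count the points $w$ such that $\{u,v,w\}$ is admissible but neither $\{u,w,w*u\}$ nor $\{v,w,w*v\}$ is. By \eqref{eq:deg}, their number is
\[
N\Big(\frac\rho2\Big(1-\frac\rho2\Big)^2+O(\delta^{1/4})\Big)=(1\pm\varepsilon/2)D.
\]
If $uv$ is an edge of $\Gamma_0$, this is the number of admissible triangles of $\Gamma_0$ containing it. This proves (1).

Third, consider a link or an absorber. Call a choice $\mathbf w$ of points for its free vertices \emph{good} if the rules extend it to a valid assignment. The rules are distinct expressions: for an absorber, there is one for each edge used by $\mathcal N$, and (J2) applies. By Lemmas~\ref{lem:equi} and~\ref{lem:valid}, a proportion at least $\rho^{62}$ of all $\mathbf w$ are good. For good $\mathbf w$, the labels on each face sum to zero; for $a'b'c'$ this uses characteristic $2$. Thus the faces are distinct members of $\T$.

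The next claim lets us place many configurations at once.

\begin{claim}\label{claim:greedy}
Let $\rho^{300}\le\eta\le\rho^{140}$. Suppose that we are given $\T_0\subseteq\T$ and a list of links and absorbers, such that each point lies in at most $\eta n$ members of $\T_0$ and is a root of at most $\eta n$ configurations in the list. Then there are good choices for all the configurations such that their faces are distinct members of $\T\setminus\T_0$, and each point lies in $O(\sqrt\eta\,n)$ of these faces.
\end{claim}

\begin{poc}
The list has at most $2\eta n^2$ entries, and we treat them one at a time. Call a point \emph{full} if it has already been assigned to a new vertex at least $\sqrt\eta\,n$ times. There are always $O(\sqrt\eta\,n)$ full points. We never assign a full point to a new vertex. Consequently, the graph $U$ formed by $\T_0$ and the faces chosen so far has maximum degree $O(\sqrt\eta\,n)$.

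For the current configuration, choose $\mathbf w$ uniformly at random and apply the rules. Each new vertex is uniform on $P$. Each face contains either a root and a uniform point, or two independent uniform points. For the face $a'b'c'$, this holds because we may take $a,b$ to be free, and then $(b*c,a*c)$ is uniform on $P^2$ for each value of $c$. For the other faces it is immediate. Hence the probability that some new vertex is full, or that some face is a triangle of $U$, is $O(\sqrt\eta)=O(\rho^{70})$. This is less than $\rho^{62}$, so a good choice avoids both events.
\end{poc}

We now prove (2). Let $L$ be the graph of uncovered edges of $\Gamma_0$, and decompose it into circuits by Lemma~\ref{lem:circuits}.

We first shorten the circuits. Take one of length $3\ell\ge15$, let $x_1,\dots,x_\ell$ be its successive vertices in $W_0$, and put $s=\lfloor\ell/2\rfloor$. For each $1\le j\le s$ with $x_j\ne x_{\ell+1-j}$, put a link with roots $x_j,x_{\ell+1-j}$ on a list. Do this for every such circuit. The number of links rooted at a point is at most its degree in $L$. Apply Claim~\ref{claim:greedy} with $\eta=\rho^{300}$ and $\T_0=\emptyset$, and let $\T_1$ be the set of faces obtained.

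Write $\Rightarrow$ for travel along the original circuit. Write $\leadsto$ for a walk as in \eqref{eq:link}, or for the empty walk if the two ends coincide. The circuit and the faces of its links decompose into the circuits
\begin{gather*}
x_\ell\Rightarrow x_1\leadsto x_\ell,\qquad\qquad x_s\Rightarrow x_{\ell+1-s}\leadsto x_s,\\
x_j\Rightarrow x_{j+1}\leadsto x_{\ell-j}\Rightarrow x_{\ell+1-j}\leadsto x_j\qquad(1\le j<s).
\end{gather*}
So the union of $L$ and the triangles of $\T_1$ decomposes into circuits of length at most $12$. This union has maximum degree $O(\rho^{150}n)$, which is less than $\rho^{140}n$.

The circuits of length $3$ are admissible triangles. For each of the others take an absorber, and apply Claim~\ref{claim:greedy} with $\eta=\rho^{140}$ and $\T_0=\T_1$. Each of these circuits, together with the faces of its absorber, decomposes into admissible triangles. Adding $\mathcal M$ and the unused members of $\T$ gives a decomposition of $\Gamma$. \qed

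\section{Counting compatible $1$-factorizations}\label{sec:count}

\subsection{Approximate decompositions}
Fix $\T$ and $\Gamma_0$ as in Proposition~\ref{prop:template}. The graph $\Gamma_0$ has $3m$ edges, where $m=\binom n2-|\T|$. Put $p_i=1-i/m$, and let $t$ be the least integer with $p_t\le\rho^{601}$. Then $p_t\ge\rho^{601}/2$, and both $m$ and $t$ equal $(1-O(\rho))\binom n2$.

The proof of the next proposition is the usual analysis of the random greedy process; compare \cite{BB19,K18}.

\begin{proposition}\label{prop:greedy}
The number of sets $\mathcal M$ of size $t$ that satisfy the hypotheses of Proposition~\ref{prop:template}\textup{(2)} is at least
\[
\exp\Big(\binom n2\Big(\log\frac n2-2\Big)-O(\rho n^2\log n)\Big).
\]
\end{proposition}

\begin{proof}
Obtain $\Gamma_{i+1}$ from $\Gamma_i$ by deleting the edges of a uniformly random admissible triangle of $\Gamma_i$. Let $d_i(e)$ be the number of admissible triangles of $\Gamma_i$ containing the edge $e$. Put $\varepsilon_i=\varepsilon p_i^{-12}$. By \eqref{eq:param}, $\varepsilon_i\le\rho$ for $i\le t$. Stop the process at time $t$, or at the first failure of the condition
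\begin{equation}\label{eq:traj}
d_i(e)=(1\pm\varepsilon_i)Dp_i^2\qquad\text{for all edges $e$ of }\Gamma_i.
\end{equation}
While \eqref{eq:traj} holds, $\Gamma_i$ has $Z_i=(1\pm\varepsilon_i)mDp_i^3$ admissible triangles.

Fix an edge $e$. As long as $e\in\Gamma_i$ and the process has not stopped, let $\Delta_i=d_{i+1}(e)-d_i(e)$ if $e$ survives the step, and $\Delta_i=0$ otherwise. Then $-3\le\Delta_i\le0$. Summing over the admissible triangles of $\Gamma_i$ with edges $e,f,g$ gives
\[
\E(\Delta_i\mid\Gamma_i)=-\frac1{Z_i}\sum_{\{e,f,g\}}\big(d_i(f)+d_i(g)-2\big)=-(1\pm4\varepsilon_i)\frac{2Dp_i}{m}.
\]
For $\kappa\in\{1,-1\}$, define
\[
\xi_i=\kappa\big(\Delta_i-D(p_{i+1}^2-p_i^2)\big)-\varepsilon D\big(p_{i+1}^{-10}-p_i^{-10}\big)
\]
at these times, and $\xi_i=0$ afterwards. At these times
\[
\E(\xi_i\mid\Gamma_i)\le\frac{8\varepsilon_iDp_i}{m}+\frac{D}{m^2}-\frac{10\varepsilon_iDp_i}{m}\le0,
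\]
while $\xi_i=O(1)$ and $\E(\xi_i^2\mid\Gamma_i)=O(1/n)$. Recall that $d_0(e)=(1\pm\varepsilon/2)D$. So if \eqref{eq:traj} first fails at $e$, then a partial sum of the $\xi_i$ exceeds $\varepsilon D/2$ for one value of $\kappa$. By Lemma~\ref{lem:freedman}, this has probability $\exp(-\Omega(\varepsilon^2n))$.

Next fix a vertex $v$, and put $Y_i=p_i^{-1/2}\deg_{\Gamma_i}(v)$, so that $Y_0\le2n$. Before the process stops, the degree of $v$ drops by $2$ with probability
\[
\frac1{2Z_i}\sum_{e\ni v}d_i(e)=(1\pm3\varepsilon_i)\frac{\deg_{\Gamma_i}(v)}{2mp_i},
\]
and otherwise stays the same. Since $1-0.9/(mp_i)\le(p_{i+1}/p_i)^{1/2}$, the stopped sequence $Y_i$ is a supermartingale. Its increments are $O(p_t^{-1/2})$, with conditional second moments $O(p_t^{-2}/n)$. By Lemma~\ref{lem:freedman}, it reaches $3n$ with probability $\exp(-\Omega(p_t^2n))$.

Both $\varepsilon^2n$ and $p_t^2n$ exceed $\sqrt n$ by \eqref{eq:param}. Therefore, with probability at least $1/2$, condition \eqref{eq:traj} holds up to time $t$ and $\Gamma_t$ has maximum degree at most $3np_t^{1/2}\le\rho^{300}n$. Each such run of the process has probability $\prod_{i<t}Z_i^{-1}$, and each set $\mathcal M$ arises from at most $t!$ runs. The number of sets is thus at least
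\[
\frac1{2\,t!}\prod_{i<t}(1-\rho)mDp_i^3.
\]
We have $\prod_{i<t}p_i\ge m!/m^m\ge e^{-m}$ and $\log t!\le t\log m-t+O(\log n)$. So the logarithm of this quantity is at least $t(\log D+1)-3m-O(\rho n^2)$, which gives the stated bound.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:template}, each set counted in Proposition~\ref{prop:greedy} extends to a decomposition of $\Gamma$ into admissible triangles. In particular, $\Phi>0$. A decomposition has $\binom n2$ triangles, and $\binom n2-t=O(\rho n^2)$, so it has at most $\exp(O(\rho n^2\log n))$ subsets of size $t$. As $\rho\le\delta^\alpha$, the lower bound for $\log\Phi$ follows.

For the upper bound we use the entropy argument of Linial and Luria \cite{LL13}; see also \cite{L17}. Choose a decomposition uniformly at random, and let $T_e$ be its triangle containing the edge $e$. Give the edges independent uniform weights in $[0,1]$, and reveal the $T_e$ in decreasing order of weight.

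Fix the decomposition and the weight $\theta$ of $e$. The triangle $T_e$ is already known when $e$ is reached, unless $e$ precedes the other two edges of $T_e$. The latter event has probability $\theta^2$; condition on it. Any other admissible triangle, with edges $e,f,g$, remains a candidate for $T_e$ only if $e$ precedes all six edges of $T_f$ and $T_g$. Since $T_e,T_f,T_g$ are distinct, this has probability $\theta^6$. Put $D'=(\frac12+\delta)n$. The chain rule for entropy, Jensen's inequality, and \eqref{eq:deg} give
\begin{align*}
\log\Phi&\le3\binom n2\int_0^1\theta^2\log(1+D'\theta^6)\,d\theta
=\binom n2\int_0^1\log(1+D's^2)\,ds\\
&=\binom n2\Big(\log\frac n2-2+O(\sqrt\delta)\Big).\qedhere
\end{align*}
\end{proof}

\section{The opposite-sign problem for finite abelian groups}\label{sec:group}

In this section we prove Theorem~\ref{thm:group}. Since $n$ is odd, its hypothesis forces $n\ge1/(4\delta_1)$. It therefore suffices to consider a sequence of instances with $\delta_1=o(1)$ and $n\to\infty$, and to find the matching for all large $n$. From now on, write $A$ for $A\setminus\{z\}$. Then $|A|=|B|=(n-1)/2$ and, uniformly in $d\ne0$,
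\begin{equation}\label{eq:pairs}
|A\cap(A+d)|,\quad|A\cap(B+d)|,\quad|B\cap(B+d)|\quad\text{all equal }(\tfrac14+o(1))n.
\end{equation}

Call $X\subseteq G$ \emph{uniform} if $\max_\chi|\sum_{x\in X}\chi(x)|=o(n)$, where $\chi$ runs over the nontrivial complex characters of $G$. Squaring the character sums and using \eqref{eq:pairs} shows that $A$ and $B$ are uniform. If $X,Y\subseteq G$ and at least one of them is uniform, then Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{d\in G}\Big(|X\cap(Y+d)|-\frac{|X||Y|}{n}\Big)^2=o(n^3).
\end{equation}

Let $\Lambda$ be the set of the $(n-1)/2$ lengths $\{d,-d\}$ with $d\neq0$. A subset of $\Lambda$ is uniform if its union is; in particular, $\Lambda$ is uniform. We call $A,B,\Lambda$ the three \emph{parts}, and their members \emph{elements}. A \emph{triple} consists of one element from each part, and a \emph{block} is a triple of the form $\{a,b,\pm(a-b)\}$. Each element lies in $(\frac12+o(1))n$ blocks, and any two elements lie in at most two blocks. A set of elements is \emph{tileable} if it is a disjoint union of blocks. We must show that the set of all elements is tileable.

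\subsection{Absorbing a single triple}
A set $S$ \emph{absorbs} a triple $T$ if $S\cap T=\emptyset$ and both $S$ and $S\cup T$ are tileable.

\begin{lemma}\label{lem:absorb}
For every triple $T$ and every set $F$ of at most $10^{-4}n$ elements, there is a set of $O(1)$ elements outside $F$ that absorbs $T$.
\end{lemma}

\begin{proof}
We make boundedly many choices. Elements are \emph{fresh} if they lie outside $F\cup T$ and differ from each other and from all elements named earlier. A \emph{switch} from $X$ to $Y$ is a set $S$, disjoint from $X\cup Y$, such that $S\cup X$ and $S\cup Y$ are both tileable.

\smallskip
\emph{Step 1: if $a,a'\in A$ and $b,b'\in B$ satisfy $a'-a=b'-b\ne0$, then there is a fresh switch from $\{a,b\}$ to $\{a',b'\}$.}
For independent uniform $b_1,b_2,b_3\in G$, put
\[
a_1=a'+b-b_1-b_2+b_3,\qquad a_2=a-b_1+b_3,\qquad a_3=a'-b_2+b_3.
\]
Then
\begin{equation}\label{eq:switch}
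\begin{aligned}
a-b_1&=a_2-b_3,&\qquad a_1-b&=a_3-b_1,\\
a_2-b_2&=a_1-b',& a_3-b_3&=a'-b_2.
\end{aligned}
\end{equation}
By \eqref{eq:parseval}, for all but $o(n)$ values of $b_3$, the sets $\{b_1\in B:a_2\in A\}$ and $\{b_2\in B:a_3\in A\}$ have size $(\frac14+o(1))n$. By \eqref{eq:parseval} and Cauchy--Schwarz, a proportion $\frac12+o(1)$ of the pairs from these two sets also satisfy $a_1\in A$. Hence all $a_i$ lie in $A$ and all $b_i$ lie in $B$ with probability $\frac1{64}+o(1)$.

Each $a_i$, each $b_i$, and each of the four differences in \eqref{eq:switch} is uniform on $G$. Two of the $a_i$, two of the $b_i$, or two of the four lengths coincide with probability $O(1/n)$; here we use that $n$ is odd and $b\ne b'$. Since $14\cdot10^{-4}<1/64$, we can choose these ten elements to be fresh. They form a switch, as the left-hand and right-hand sides in \eqref{eq:switch} give the two tilings.

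\smallskip
\emph{Step 2: for distinct $a,a'\in A$, there is a fresh switch from $\{a\}$ to $\{a'\}$.}
Put $t=a'-a$ and $u=-t/2$. Suppose first that the length $\pm u$ is fresh, and reserve it. By \eqref{eq:pairs}, choose fresh $a_1\in A$ and $b_1\in B$ with $a_1-b_1=-u$. Next choose fresh $a_0\in A$ and $b_0\in B$ with $a_0-b_0=u$, such that $s=a_0-a_1$ satisfies $s+t\ne0$ and
\[
|B\cap(B-t)\cap(B+s)|\ge n/9.
\]
This is possible because, by \eqref{eq:pairs} and \eqref{eq:parseval}, only $o(n)$ values of $s$ are excluded. Finally, choose $w$ and $v$ such that $w-s,w,w+t\in B$ and $v,v+s+t\in A$ are all fresh. Note that $b_0-b_1=s+t$. Consider the five moves
\begin{gather*}
\{a_0,b_0\}\to\{a_1,b_1\},\qquad\{a_1,w-s\}\to\{a_0,w\},\qquad\{a,w\}\to\{a',w+t\},\\
\{v+s+t,w+t\}\to\{v,w-s\},\qquad\{v,b_1\}\to\{v+s+t,b_0\}.
\end{gather*}
The single length $\pm u$ is a switch for the first move. The other four are nonzero translations, so Step~1 gives fresh switches for them. Let $S$ be the set of the nine elements of $A\cup B$ chosen above. The five left-hand pairs partition $S\cup\{a\}$, and the five right-hand pairs partition $S\cup\{a'\}$. Thus the union of $S$ and the five switches is a switch from $\{a\}$ to $\{a'\}$.

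In general, choose a fresh $a''\in A$ for which the two lengths $\pm(a''-a)/2$ and $\pm(a'-a'')/2$ are fresh, and reserve both. Take the union of $\{a''\}$ with switches from $\{a\}$ to $\{a''\}$ and from $\{a''\}$ to $\{a'\}$. By symmetry, Step~2 also holds with $B$ in place of $A$.

\smallskip
\emph{Step 3.} Write $T=\{a,b,\ell\}$ with $a\in A$, $b\in B$, and $\ell\in\Lambda$. Choose a block $\{a',b',\ell\}$ with $a',b'$ fresh. The union of $\{a',b'\}$ with fresh switches from $\{a\}$ to $\{a'\}$ and from $\{b\}$ to $\{b'\}$ absorbs $T$.
\end{proof}

\subsection{Completion of the proof}
We use Pippenger's theorem \cite[Theorem~4.7.1]{AS16} in the following form. Suppose that a $3$-uniform hypergraph on $\nu$ vertices has all but $o(\nu)$ degrees equal to $(1+o(1))\Delta$, all degrees $O(\Delta)$, and all codegrees $o(\Delta)$, where $\Delta\to\infty$. Then it has a matching that covers all but $o(\nu)$ vertices.

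\begin{lemma}\label{lem:near}
Let $A'\subseteq A$, $B'\subseteq B$, and $\Lambda'\subseteq\Lambda$ each have size $(\beta+o(1))n$, where $\beta$ is bounded away from $0$. If at least two of these sets are uniform, then their union has a tileable subset that misses only $o(n)$ of its elements.
\end{lemma}

\begin{proof}
Any two of the sets include a uniform one. So by \eqref{eq:parseval}, all but $o(n)$ elements of the union lie in $(2\beta^2+o(1))n$ blocks within it. Degrees are at most $n$ and codegrees are at most $2$, so Pippenger's theorem applies.
\end{proof}

The idea of covering one arbitrary set by means of two random ones is also used by M\"uyesser and Pokrovskiy \cite{MP25}. We need one more tool.

\begin{lemma}[Montgomery {\cite[Lemma~10.7]{M19}}]\label{lem:mont}
For all large $s$, there is a bipartite graph of maximum degree at most $100$, with classes $X$ and $Y\sqcup Z$, where $|X|=3s$ and $|Y|=|Z|=2s$, that has a perfect matching between $X$ and $Y\cup Z'$ for every $Z'\subseteq Z$ of size $s$.
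\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
By repeated use of Lemma~\ref{lem:absorb}, each triple is absorbed by $\Omega(n)$ pairwise disjoint sets of bounded size. Also, each element lies in at least $n/7$ blocks that are otherwise disjoint.

Let $\gamma>0$ be a sufficiently small constant. Place each element independently in $U$, $R$, or $W$, with probabilities $\frac14$, $\gamma$, and $\frac34-\gamma$. By Hoeffding's inequality, we may assume the following.
\begin{enumerate}
\item The intersections of $U,R,W$ with the three parts are uniform, and have their expected sizes up to $o(n)$.
\item Each triple is absorbed by $\Omega(n)$ disjoint subsets of $U$ of bounded size, with constants independent of $\gamma$.
\item Each element forms a block with each of at least $\gamma^2n/10$ disjoint pairs in $R$.
\end{enumerate}
There is room in these estimates to move $o(n)$ elements from $R$ to $W$. We do so to arrange that $R$ has exactly $2s$ elements in each part, where $s=(\gamma/4+o(1))n$.

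For each part, take a copy of the graph in Lemma~\ref{lem:mont}. Identify $Z$ with the elements of $R$ in that part, and $Y$ with $2s$ elements of $U$ in that part. Identify each vertex of $X$ with a pair of elements of $U$, one from each of the other two parts. Make all these choices disjointly. Each of the at most $900s$ edges of the three graphs now determines a triple. As $\gamma$ is small, (2) lets us choose greedily, for each edge, a subset of $U$ of bounded size that absorbs its triple and avoids all earlier choices.

Let $S$ be the set of all elements of $U$ used so far. We may assume $|S|\le n/100$. Then
\begin{equation}\label{eq:flex}
S\cup R'\text{ is tileable whenever $R'\subseteq R$ has exactly $s$ elements in each part.}
\end{equation}
Indeed, take the three matchings given by Lemma~\ref{lem:mont}. Tile the absorbing set of each matching edge together with its triple, and tile every other absorbing set on its own. In particular, $S$ meets the three parts equally.

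The set $U\setminus S$ has $(\beta+o(1))n$ elements in each part, for some $\beta\in[\frac19,\frac18]$. Split each part of $W$ at random into three uniform sets, two of size $(\beta+o(1))n$ and one of size $(\beta'+o(1))n$, where $\beta'=\frac38-\frac\gamma2-2\beta\ge\frac19$. Group each part of $U\setminus S$ with two of the sets of the first kind, one from each of the other parts, and group the three sets of the second kind together. Applying Lemma~\ref{lem:near} to these four groups tiles all of $(U\setminus S)\cup W$ except a set $L$ of $o(n)$ elements. The set $L$ meets the three parts equally, because $S$, $R$, every block, and the set of all elements do.

By (3), we can cover $L$ greedily by disjoint blocks, each consisting of one element of $L$ and two of $R$. This uses $2|L|/3$ elements of $R$ from each part. By Lemma~\ref{lem:near}, the rest of $R$ contains $(2-o(1))s$ disjoint blocks. Take just enough of them to leave exactly $s$ elements of $R$ in each part. Now \eqref{eq:flex} completes the tiling.
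\end{proof}

\end{document}
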